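\documentclass[10pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks]{hyperref}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{remark}{Remark}[section]
\newcommand{\R}{\mathbb R}
\newcommand{\cD}{\mathcal D}
\newcommand{\cG}{\mathcal G}
\newcommand{\cS}{\mathcal S}

\begin{document}
\title[Sharp Liouville theorem for high order degenerate equations]{The sharp range of the Liouville theorem for high order degenerate elliptic equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study nonnegative solutions of
\[
(-A)^pu=u^\alpha\ \text{ in }\R^{n+1}_+,\qquad A=y\partial_y^2+a\partial_y+\Delta_x,\quad 2p<n+2a.
\]
For every integer $p\ge1$, the subcritical Liouville theorem holds if and only if $a\ge0$, and the standard bubbles are the only positive critical solutions if and only if $a\ge\frac12$. For $0<a<\frac12$ the critical solutions, up to translation and scaling, split into infinitely many nodal classes, each nonempty and finite. We also treat several degenerate variables and, for the rigidity statements, real $p$.
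\end{abstract}
\maketitle

\section{Introduction}

The subject of this paper is the classification of entire solutions of degenerate elliptic equations. The model is
\begin{equation}\label{LE}
-\Delta u=u^\alpha,\quad u>0\quad\text{in }\R^n,\ n\ge3.
\end{equation}
Gidas and Spruck \cite{GS} proved that \eqref{LE} has no solution for $1<\alpha<\frac{n+2}{n-2}$. At the critical exponent the solutions were found by Gidas, Ni and Nirenberg \cite{GNN} under a decay condition, and by Caffarelli, Gidas and Spruck \cite{CGS} in general. For powers of the Laplacian we refer to \cite{Lin,WX,CLO,LiYY}.

We consider the degenerate equation
\begin{equation}\label{main}
(-A)^pu=u^\alpha\quad\text{in }\R^{n+1}_+,\qquad A=y\partial_y^2+a\partial_y+\Delta_x,
\end{equation}
for $0\le u\in C^{2p}(\overline{\R^{n+1}_+})$, with no boundary condition and no condition at infinity. The role of the dimension is played by $N=n+2a$, and we put $m=\frac{N-2p}2$. After the work of Huang \cite{H} on $p=1$, Huang and Li \cite{HL} proved for $a\ge1$ and $2p<N$ that $u\equiv0$ if $1<\alpha<\frac{N+2p}{N-2p}$, and that for $\alpha=\frac{N+2p}{N-2p}$ every nontrivial solution is a bubble
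\begin{equation}\label{bubble}
u=c_0\Big(\frac{\lambda}{\lambda^2+|x-x_0|^2+4y}\Big)^{m},\qquad\lambda>0,\ x_0\in\R^n.
\end{equation}
For $p=1$ and $n\ge2$, Dou, Sun, Wang and Zhu \cite{DSWZ} obtained \eqref{bubble} for finite energy solutions when $a>\frac12$. We determine, for all $p$, the exact range of $a$ for both conclusions of \cite{HL}. The two ranges turn out to be different.

\begin{theorem}\label{thm1}
Let $n,p\in\mathbb Z^+$, $\alpha>1$, and let $0\le u\in C^{2p}(\overline{\R^{n+1}_+})$ solve \eqref{main}.
\begin{itemize}
\item[(1)] If $a\ge0$ and $(N-2p)\alpha<N+2p$, then $u\equiv0$. This includes all $\alpha>1$ when $2p\ge N$.
\end{itemize}
Now let $2p<N$ and $\alpha=\frac{N+2p}{N-2p}$.
\begin{itemize}
\item[(2)] If $a\ge\frac12$, then $u\equiv0$ or $u$ is given by \eqref{bubble}.
\item[(3)] If $0<a<\frac12$, the nontrivial solutions are exactly the functions $\lambda^{-m}U(\frac{x-x_0}\lambda,\frac y{\lambda^2})$ with $\lambda>0$, $x_0\in\R^n$ and
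\begin{equation}\label{profile}
U=c_1\sigma^{-m}\Phi\Big(\frac{4y}{\sigma^2}\Big),\qquad\sigma=\frac{1+|x|^2+4y}2,\qquad\Phi\in\bigcup_{k\ge1}\mathcal P_k.
\end{equation}
Here $c_1^{\alpha-1}=\prod_{j=0}^{p-1}(m+2j)(m+2j+1-2a)$, and each $\mathcal P_k$ is a nonempty finite set of positive functions in $C^\infty[0,1]$ which cross $(1-z)^{-m/2}$ exactly $k$ times. The boundary values of the solution determine $\lambda$, $x_0$ and $\Phi$.
\end{itemize}
\end{theorem}

\begin{remark}\rm
Let $a\le0$ and $2p<N$. Then $\frac{N+2p}{N-2p}\ge\frac{n+2p}{n-2p}$, strictly if $a<0$. By \cite[Theorem 1.1]{LL}, the equation $(-\Delta)^pu=u^\alpha$ has a positive solution in $\R^n$ for every $\alpha\ge\frac{n+2p}{n-2p}$. This is a solution of \eqref{main} independent of $y$. Hence, for $2p<N$, the conclusion of (1) holds if and only if $a\ge0$, and that of (2) holds if and only if $a\ge\frac12$.
\end{remark}

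The moving plane argument of \cite{HL} needs maximum principles which depend on the size of $a$. We work instead with the heat semigroup $P_s=e^{sA}$, described in Section 2. This allows us to treat at the same time
\begin{equation}\label{genA}
A=\Delta_x+\sum_{i=1}^l(y_i\partial_{y_i}^2+a_i\partial_{y_i})\quad\text{on }\Omega=\R^n\times[0,\infty)^l,\qquad a_i>0.
\end{equation}
In this setting $N=n+2\sum a_i$, $m=\frac{N-2p}2$ and $d\mu=\prod y_i^{a_i-1}dxdy$. The first step is an integral representation. The weight $K$ is needed only for the case $a=0$ of Theorem \ref{thm1}.

\begin{theorem}\label{thm2}
Let $p\in\mathbb Z^+$, $\alpha>1$, and $K=y_1^\gamma$ with $0\le\gamma<a_1(\alpha-1)$ (if $l=0$, take $K=1$, $\gamma=0$). Suppose that $0\le u\in C(\Omega)$ and
\begin{equation}\label{weak}
\int u\,(-A)^p\varphi\,d\mu=\int Ku^\alpha\varphi\,d\mu
\end{equation}
for all $\varphi\in C_c^\infty(\Omega)$, not necessarily vanishing on the boundary. Then
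\begin{equation}\label{IE}
u=\frac1{\Gamma(p)}\int_0^\infty s^{p-1}P_s(Ku^\alpha)\,ds\quad\text{in }\Omega.
\end{equation}
\end{theorem}

The proof starts from the test function estimate of Mitidieri and Pohozaev \cite{MP}; see \cite{CDM} for representation formulas obtained in this way for $(-\Delta)^p$. To \eqref{IE} we apply the method of moving spheres of Li and Zhu \cite{LZ}, in the integral form due to Li \cite{LiYY}. The subcritical case is closed by a lower bound at infinity, as in the method of scaling spheres \cite{DQ}. In the critical case we use the device of adding a variable from \cite{H,HL}.

\begin{theorem}\label{thm3}
Let $A$ be as in \eqref{genA}, with $n\ge1$, and let $p>0$ be real and $\alpha>1$. If \eqref{IE} with $K=1$ has a continuous solution $0\le u\not\equiv0$, then $2p<N$ and $\alpha\ge\frac{N+2p}{N-2p}$. If $\alpha=\frac{N+2p}{N-2p}$ and all $a_i\ge\frac12$, then $u$ is given by \eqref{bubble} with $y=\sum y_i$.

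If $p\in\mathbb Z^+$, $2p<N$ and some $a_i<\frac12$, then $(-A)^pu=u^{\frac{N+2p}{N-2p}}$ has infinitely many positive solutions in $C^\infty(\Omega)$, no two of which are related by translation and scaling.
\end{theorem}

When $a<\frac12$, the exponent $\frac{N+2p}{N-2p}$ is supercritical for the interior dimension $n+1$. Moving spheres still reduces \eqref{main} to an ordinary differential equation, as in \cite{DSWZ}. Put
\[
\beta=1-2a,\quad\omega=(\sinh\tau)^{-\beta},\quad\cD=\partial_\tau^2-\beta\coth\tau\,\partial_\tau,\quad m_j=m+2j,\quad b_j=m_j(m_j+\beta).
\]
The reduced problem, for $w_0,\dots,w_{p-1}\in C^1[0,\infty)$, is
\begin{equation}\label{ode}
w_j-b_j^{-1}\cD w_j=w_{j+1},\quad w_j>0,\quad(\omega w_j')(0^+)=0\quad(0\le j<p),\qquad w_p=w_0^\alpha.
\end{equation}

\begin{theorem}\label{thm4}
Let $p\in\mathbb Z^+$, $m>0$, $0<\beta<1$ and $\alpha=1+2p/m$. Let $\cS$ be the set of solutions of \eqref{ode} tending to $0$ at infinity, and $\cS_k$ the subset on which $w_0-1$ has exactly $k$ zeros. Then $\cS=\bigcup_{k\ge1}\cS_k$, each of these $\cS_k$ is nonempty and finite, and an element of $\cS$ is determined by $w_0(0)$.
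\end{theorem}

For $p=1$, \eqref{ode} is the equation of self-similar profiles of the focusing wave equation. Infinite families of such profiles were constructed by Bizo\'n, Maison and Wasserman \cite{BMW} and by Dai and Duyckaerts \cite{DD}, using the second order structure. To reach all orders we combine a count of zeros in the spirit of Gantmacher and Krein \cite{GK} with a continuation argument in the spirit of Rabinowitz \cite{R} on intervals $[0,T]$. The main difficulty is to show that no zero escapes as $T\to\infty$. Finiteness comes from analyticity; compare \cite{PQ}. We do not decide whether each $\cS_k$ has exactly one element, nor whether $a_i\ge\frac12$ is necessary in Theorem \ref{thm3} for noninteger $p$.

Section 2 contains the facts we need about kernels and zeros. Theorem \ref{thm2} is proved in Section 3 and Theorem \ref{thm4} in Section 4. In Section 5 we prove Theorems \ref{thm3} and \ref{thm1}. An operator identity is verified in the Appendix.

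\section{Preliminary results}

Let $A$ be as in \eqref{genA}, where we allow $n=0$ or $l=0$. Put $t_i=2\sqrt{y_i}$ and write points of $\Omega$ as $X=(x,t)$, $Y=(x',t')$. Norms, balls $B_r\subset\Omega$ and inversions refer to these coordinates. Smoothness always refers to $(x,y)$. Since $a_i>0$, integration by parts gives no boundary terms:
\begin{equation}\label{green}
\int(Af)\varphi\,d\mu=\int fA\varphi\,d\mu,\qquad f\in C^2(\Omega),\ \varphi\in C_c^\infty(\Omega).
\end{equation}

We set $P_sf(X)=\int H_s(X,Y)f(Y)\,d\mu(Y)$, where
\[
H_s(X,Y)=(4\pi)^{-\frac n2}s^{-\frac N2}e^{-\frac D{4s}}\prod_{i=1}^lE_{a_i}\Big(\frac{t_it_i'}{4s}\Big),\qquad E_a(z)=\sum_{k\ge0}\frac{z^{2k}}{k!\,\Gamma(k+a)},
\]
and $D=|x-x'|^2+|t|^2+|t'|^2$. This is the product of the Gaussian and the classical Bessel heat kernels \cite[Chapter XI]{RY}. It is smooth, $\partial_sH_s=A_YH_s$, and $P_s1=1$. For fixed $X$, each of its derivatives in $(s,Y)$ is $O(e^{-c|Y|^2})$, locally uniformly in $s>0$. From $E_a(z)=z^{1-a}I_{a-1}(2z)\le C(1+z)^{1/2}e^{2z}$ we get
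\begin{equation}\label{gauss}
H_s(X,Y)\le Cs^{-N/2}\big(1+|X||Y|/s\big)^{l/2}e^{-|X-Y|^2/4s}.
\end{equation}

The next lemma is the additivity property of squared Bessel processes.

\begin{lemma}\label{lift}
Suppose all $a_i\ge\frac12$. Let $\tilde P_s$ be the semigroup with Euclidean variables $(x,\xi)\in\R^{n+l}$ and parameters $a_i-\frac12$, where $y_i$ is omitted (set to $0$) if $a_i=\frac12$. Let $\Pi(x,\xi,y)=(x,(y_i+\xi_i^2/4)_{i\le l})$. Then $\tilde P_s(f\circ\Pi)=(P_sf)\circ\Pi$ for $f\ge0$.
\end{lemma}
\begin{proof}
Termwise integration gives $P_se^{-\theta y_i}=(1+\theta s)^{-a_i}e^{-\theta y_i/(1+\theta s)}$ for $\theta\ge0$. The Gaussian satisfies the same formula with $\xi_i^2/4$ and $\frac12$ in place of $y_i$ and $a_i$. The kernels are products, and Laplace transforms determine measures.
\end{proof}

Let $G=\Gamma(p)^{-1}\int_0^\infty s^{p-1}H_s\,ds$. If $2p\ge N$, then $G\equiv\infty$. If $2p<N$, put $X^\lambda=\lambda^2X/|X|^2$ and $G^\lambda(X,Y)=(\lambda/|X|)^{2m}G(X^\lambda,Y)$.

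\begin{lemma}\label{kernel}
Let $0<2p<N$.
\begin{itemize}
\item[(i)] $G(X,Y)\ge c(|X|+|Y|)^{-2m}$.
\item[(ii)] $G^\lambda$ is symmetric, and $0<G^\lambda<G$ for $X,Y\in B_\lambda\setminus\{0\}$.
\item[(iii)] For fixed $r$ and $E\subset B_r$, $\sup_{X\in B_r}\int_EG(X,Y)d\mu(Y)\to0$ as $\mu(E)\to0$.
\end{itemize}
\end{lemma}
\begin{proof}
Integrating the series, we obtain
\[
G=\sum_{\mathbf k\in\mathbb N_0^l}c_{\mathbf k}\,D^{-m-2|\mathbf k|}\prod_i(t_it_i')^{2k_i},\qquad c_{\mathbf k}>0.
\]
The first term gives (i). The kernel $G^\lambda$ is the same series with $D$ replaced by
\[
\lambda^{-2}|X|^2D(X^\lambda,Y)=D(X,Y)+\lambda^{-2}(\lambda^2-|X|^2)(\lambda^2-|Y|^2),
\]
and it is finite for $X^\lambda\ne Y$ by \eqref{gauss}. This gives (ii). For (iii), use $P_s1=1$ for $s<\delta$ and \eqref{gauss} for $s\ge\delta$. The integral is at most $C\delta^p+C(r,\delta)\mu(E)$.
\end{proof}

Next let $\sigma=\frac12(1+|X|^2)$ and $\beta=1-2a_1$. Where $0<t_1<\sigma$, define $\rho,\tau$ by $\sigma=\rho\cosh\tau$, $t_1=\rho\sinh\tau$. For $p\in\mathbb Z^+$ and $w\in C^{2p}(0,\infty)$ we have
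\begin{equation}\label{ident}
(-A)^p\big(\rho^{-m}w(\tau)\big)=\rho^{-m-2p}\prod_{j=0}^{p-1}(b_j-\cD)\,w.
\end{equation}
The proof is in the Appendix.

Finally we count zeros. Let $I$ be a compact interval, and let $\omega_0,\omega_1$ be positive and continuous in its interior. Assume that $\omega_0\in L^1(I)$ and that $\omega_1(\xi)^{-1}\int_c^\xi\omega_0$ is bounded near each end point $c$. For $f\in C(I)$ and $g\in C^1(I)$ we write $g=Rf$ if
\[
(\omega_1g')'=\omega_0(g-f),\qquad\omega_1g'\to0\ \text{ at both end points},
\]
and we call $R$ a \emph{Neumann resolvent}. If $c$ is an end point or a critical point of $g$, then
\begin{equation}\label{flux}
\omega_1g'(\xi)=\int_c^\xi\omega_0(g-f).
\end{equation}
Hence $f\ge g$ at every local maximum of $g$ and $f\le g$ at every local minimum, end points included. A zero of $g$ is \emph{degenerate} if it is an end point or a critical point.

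\begin{lemma}\label{zeros}
Let $g_j=R_jg_{j+1}$ for $0\le j<p$, with Neumann resolvents $R_j$, and let $g_p=Qg_0$ with $0<Q\in C(I)$ and $g_0\not\equiv0$. Then no $g_j$ has a degenerate zero. All $g_j$ have the same finite number of zeros and the same sign at the left end point.

This remains true on $I=[0,\infty)$ if the condition at the right end point is replaced by the assumption that all $g_j$ are negative near infinity.
\end{lemma}
\begin{proof}
Let $c$ be a degenerate zero of $g=Rf$. On a short one-sided neighborhood of $c$, the operator $Vh(\xi)=\int_c^\xi\omega_1(\eta)^{-1}\int_c^\eta\omega_0h\,d\eta$ is positive and has small norm. By \eqref{flux},
\begin{equation}\label{volt}
g=-\sum_{i\ge1}V^if.
\end{equation}
So if $f\ne0$ on one side of $c$, then $fg<0$ on that side near $c$.

Suppose the zeros of some $g_j$ accumulate at $c$. By what was just shown, so do those of $g_{j+1}$, and by cyclicity $c$ is a degenerate zero of every $g_i$. Then \eqref{volt} forces all $g_i$ to vanish near $c$, hence everywhere by uniqueness for linear systems. Thus there are finitely many zeros.

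Each nodal interval of $g_j$ contains a point where $g_jg_{j+1}>0$: a maximum point of $|g_j|$, or any far point if the interval is unbounded. We call these \emph{test points}. They show that $g_{j+1}$ has at least as many sign changes as $g_j$. If $g_j$ has a degenerate zero, we add a point with $g_jg_{j+1}<0$ on each available side of it, and the inequality becomes strict. This is impossible, because $g_p$ and $g_0$ have the same signs. So all zeros are simple and interior, and their number does not depend on $j$. In particular $g_{j+1}$ has no zero before the first test point, which gives the claim about signs.
\end{proof}

\section{The integral representation}

{\bf The proof of Theorem \ref{thm2}}: Let $\alpha'=\frac\alpha{\alpha-1}$ and $\varphi=\eta(|X|^2/r^2)^q$, where $\eta$ is a cutoff equal to $1$ on $[0,1]$ and to $0$ on $[4,\infty)$, and $q\ge2p\alpha'$ is an integer. Then $|A^p\varphi|\le Cr^{-2p}\varphi^{1/\alpha}$. By \eqref{weak} and H\"older's inequality,
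\[
\int Ku^\alpha\varphi\,d\mu\le Cr^{-2p}\Big(\int Ku^\alpha\varphi\,d\mu\Big)^{1/\alpha}\Big(\int_{B_{2r}}K^{-\frac1{\alpha-1}}d\mu\Big)^{1/\alpha'}.
\]
The last integral equals $Cr^{N-2\gamma/(\alpha-1)}$, since $\gamma<a_1(\alpha-1)$. Using H\"older's inequality once more, we get
\begin{equation}\label{avg}
\int_{B_r}Ku^\alpha d\mu\le Cr^{N-2p-\frac{2(p+\gamma)}{\alpha-1}},\qquad\int_{B_r}u\,d\mu\le Cr^{N-\frac{2(p+\gamma)}{\alpha-1}}.
\end{equation}

Fix $X$ and set $h(s)=P_su(X)$. By \eqref{avg} and the decay of $H_s$, the function $h$ is smooth, and after a cutoff we may take $\varphi=H_s(X,\cdot)$ in \eqref{weak}. Therefore
\[
(-1)^ph^{(p)}(s)=P_s(Ku^\alpha)(X)\ge0.
\]
From \eqref{gauss}, \eqref{avg} and $P_s1=1$ we see that $h(s)\to u(X)$ as $s\to0$, and that $h(s)=O(s^{-(p+\gamma)/(\alpha-1)})$ as $s\to\infty$.

The function $h^{(p-1)}$ is monotone. Its limit at infinity is $0$, because $h\to0$. Hence $(-1)^{p-1}h^{(p-1)}\ge0$. Repeating this argument, we find that $(-1)^jh^{(j)}$ is nonnegative and tends to $0$ for each $j<p$. Integrating $p$ times from infinity gives
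\[
h(s)=\frac1{(p-1)!}\int_s^\infty(r-s)^{p-1}P_r(Ku^\alpha)(X)\,dr.
\]
Now \eqref{IE} follows by monotone convergence as $s\to0$. \qed

\section{A nodal theorem on the half line}

In this section $m,\beta,p,\alpha$ are as in Theorem \ref{thm4}. Constants depend only on them unless stated otherwise.

For $2\le T<\infty$, let $R_j=(1-b_j^{-1}\cD)^{-1}$ be the Neumann resolvent on $[0,T]$ with $\omega_1=\omega$, $\omega_0=b_j\omega$. This is a regular Sturm--Liouville problem, as $\omega$ and $1/\omega$ are integrable. By \eqref{flux}, the first two derivatives of $R_jf$ are bounded in terms of $\sup|f|$, so $R_j$ is compact from $C[0,T]$ to $C^1[0,T]$.

For $T=\infty$ and bounded continuous $f$, let $R_jf$ be the bounded solution with $(\omega g')(0^+)=0$. It is obtained by letting $T\to\infty$, and it is unique because the nonzero homogeneous solutions are unbounded. In all cases $R_j$ preserves positivity and $R_j1=1$. Put $\cG=R_0\cdots R_{p-1}$.

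For $T<\infty$, let $\cS_k(T)$ be the set of solutions of \eqref{ode} on $[0,T]$ such that $w_j'(T)=0$, $w_0(T)<1$, and $w_0-1$ has exactly $k$ zeros. Let $\cS_k(\infty)=\cS_k$. The functions $e_j=w_j-1$ satisfy
\[
e_j=R_je_{j+1},\qquad e_p=Q(w_0)e_0,\qquad Q(w)=\frac{w^\alpha-1}{w-1}.
\]
The function $Q$ is increasing, $Q(0)=1$ and $Q(1)=\alpha$. So Lemma \ref{zeros} applies to the $e_j$, both on $\cS_k(T)$ and on $\cS$.

On an interval $J\subset[1,\infty)$, the first Dirichlet eigenvalue of $-\cD$ is at most $(\pi/|J|+\frac\beta2\coth1)^2$. This is seen by testing with $\omega^{-1/2}$ times a sine function. Hence this eigenvalue is at most $\beta$ once $|J|\ge\ell_0$, for some $\ell_0$. The source of the oscillation is the inequality
\begin{equation}\label{alpha0}
\alpha_0:=\prod_{j=0}^{p-1}\Big(1+\frac\beta{b_j}\Big)<\prod_{j=0}^{p-1}\Big(1+\frac2{m_j}\Big)=\alpha.
\end{equation}

\begin{lemma}\label{harnack}
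Let $2\le T\le\infty$. If $g=R_jf$ with $0\le f\not\equiv0$, then $g>0$ and $-m_j\le g'/g\le C$. On $\cS_k(T)$ we have $w_{j+1}\le Cw_j$ and $w_j+|w_j'|+|w_j''|\le C$.
\end{lemma}
\begin{proof}
A zero of $g\ge0$ would be degenerate, and \eqref{flux} with Gronwall's inequality would give $g\equiv0$. So $g>0$, and $v=g'/g$ satisfies
\[
v'\le b_j+\beta v\coth\tau-v^2.
\]
If $v<-m_j$, the right side is at most $(m_j+v)(m_j+\beta-v)<0$. Then $v$ can neither vanish at a finite $T$ nor exist up to infinity. Hence $v\ge-m_j$. Next, $(\omega v)'\le b_j\omega$ bounds $v$ from above on $[0,1]$. For $\tau\ge1$ we have $v'<0$ whenever $v$ is large. Thus $v\le C$.

On $\cS_k(T)$ we now have $|w_j'|\le Cw_j$ for $0\le j\le p$. Integrating \eqref{ode} over unit intervals in $[1,T]$ gives $w_{j+1}\le Cw_j$ on $[0,T]$. Hence $w_0^\alpha\le Cw_0$, and all $w_j$ are bounded. The bound on $w_j''$ follows from the equation and \eqref{flux}.
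\end{proof}

\begin{lemma}\label{finiteT}
For each $k\ge1$, the set $\cS_k(T)$ is nonempty for all large finite $T$.
\end{lemma}
\begin{proof}
Let $0=\kappa_0<\kappa_1<\cdots$ be the Neumann eigenvalues of $-\cD$ on $[0,T]$. The eigenfunction $\psi_i$ has $i$ zeros, and we normalize $\psi_i(T)=-1$. The operator $\cG$ is self-adjoint in $L^2(\omega\,d\tau)$, with eigenvalues $1/q_i$, where $q_i=\prod_j(1+\kappa_i/b_j)$. Fix $T$ so large that $[1,T]$ contains $k+1$ disjoint intervals of length $\ell_0$. Then $\kappa_k\le\beta$, so $1<q_k<\alpha$ by \eqref{alpha0}.

Consider a solution $w\not\equiv0$ of $w=\cG(w_+^q)$ with $1<q\le\alpha$. It is positive, and $\min w\le1\le\max w$ because $\cG1=1$. By Lemma \ref{harnack},
\begin{equation}\label{CT}
C_T^{-1}\le w\le C_T,\qquad|w'|\le C_T.
\end{equation}
If $\bar w$ is its weighted mean, then in $L^2(\omega\,d\tau)$
\[
\|w-\bar w\|\le q_1^{-1}\|w^q-\bar w^q\|\le q_1^{-1}qC_T^{q-1}\|w-\bar w\|.
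\]
So we can fix $q_*\in(1,q_1)$ such that $w\equiv1$ when $q=q_*$.

Fix $r_1\in(1-C_T^{-1},1)$. For $0\le r\le r_1$ consider the following problem for $(q,\phi)\in[q_*,\alpha]\times C^1[0,T]$:
\begin{equation}\label{hom}
\phi(T)+1=0,\qquad\phi-\cG(Q_r\phi)=0,\qquad Q_r=q\int_0^1(1+sr\phi)_+^{q-1}ds.
\end{equation}
The left sides define a compact perturbation of the identity, continuous in $r$. For $r>0$, \eqref{hom} says that $w=1+r\phi$ solves $w=\cG(w_+^q)$ with $w(T)=1-r$. By \eqref{CT}, there is no solution for $r=r_1$, and along solutions $Q_r$ stays in a compact set of positive continuous functions.

The solutions satisfy $\|\phi\|_{C^1}<M$ for some $M$. Otherwise a limit of $\phi/\|\phi\|_{C^1}$ would solve a linear problem as in Lemma \ref{zeros} and vanish at $T$.

Let $\mathcal O$ be the open set of those $\phi$ with $\|\phi\|_{C^1}<M$ which have exactly $k$ zeros, none of them degenerate. By Lemma \ref{zeros}, no solution has $\phi\in\partial\mathcal O$. No solution has $q=q_*$.

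For $r=0$, the only solution in $[q_*,\alpha]\times\mathcal O$ is $(q_k,\psi_k)$. The linearized problem there is
\[
\dot\phi(T)=0,\qquad\dot\phi-q_k\cG\dot\phi=\dot q\,\cG\psi_k.
\]
Pairing with $\psi_k$ gives $\dot q=0$, and then $\dot\phi=0$. So the Leray--Schauder degree on $(q_*,\alpha)\times\mathcal O$ is $\pm1$ at $r=0$, while it is $0$ at $r=r_1$. Consequently there is a solution with $q=\alpha$, $\phi\in\mathcal O$ and $r>0$. Then $w_0=1+r\phi$ defines an element of $\cS_k(T)$.
\end{proof}

The next three lemmas prevent the zeros from escaping.

\begin{lemma}\label{long}
There are $\ell>0$ and $\theta<1$ with the following property. If $w\in\cS_k(T)$, $T\le\infty$, and no $e_j$ vanishes on a closed interval $J\subset[1,T]$ of length $\ell$, then $\min_Jw_0\le\theta$.
\end{lemma}
\begin{proof}
Let $i_j$ be the number of zeros of $e_j$ to the left of $J$, so that $i_p=i_0$. We claim that all $i_j$ are equal if $\ell$ is large. If they are not, there are $j,j'<p$ with $i_{j+1}<i_j$ and $i_{j'+1}>i_{j'}$.

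Let $c$ be the last zero of $e_j$ before $J$. The test points of the first $i_j$ nodal intervals of $e_j$ enclose at least $i_j-1$ zeros of $e_{j+1}$. So $e_{j+1}$ has no zero between the last of these points and the right end of $J$. Thus $e_je_{j+1}<0$ from $c$ to the right end of $J$. There $g=|e_j|$ satisfies $\cD g\ge b_jg$ and $g'(c^+)>0$. Hence $g'>0$ and $g''\ge b_jg$, and
\begin{equation}\label{grow}
|e_j(\tau+h)|\ge\cosh(\sqrt{b_j}\,h)\,|e_j(\tau)|\qquad\text{for }\tau,\tau+h\in J,\ h\ge0.
\end{equation}

On the other hand, $|e_{j'}|$ is nonincreasing on $J$. Indeed, suppose $|e_{j'}|'(\tau)>0$ at an interior point of $J$. The part of that nodal interval to the right of $\tau$ is unbounded or contains a local maximum of $|e_{j'}|$. So we can choose $k-i_{j'}+1$ consecutive test points to the right of $\tau$. This gives $k-i_{j'+1}\ge k-i_{j'}$, which is false.

Write $|g|_{c,h}=\int_{c-h}^{c+h}|g|$. Since $e_{i+1}$ has one sign on $J$, testing the equation with a cutoff gives $|e_{i+1}|_{c,h}\le C|e_i|_{c,h+1}$ as long as the intervals lie in $J$. Also $|e_0|\le|e_p|$. Let $\tau_1<\tau_2$ be the points of $J$ at distance $2p+1$ from its ends. Then
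\[
|e_j|_{\tau_2,1}\le C|e_{j'}|_{\tau_2,p+1}\le C|e_{j'}|_{\tau_1,p+1}\le C|e_j|_{\tau_1,2p+1}.
\]
This contradicts \eqref{grow} for large $\ell$, and the claim is proved. We also take $\ell\ge\ell_0$.

By the claim and Lemma \ref{zeros}, all $e_j$ have the same sign on $J$. Let $\psi>0$ be the first Dirichlet eigenfunction of $-\cD$ on $J$. Integration by parts gives
\[
\int_J|e_{j+1}|\psi\omega\le\Big(1+\frac\beta{b_j}\Big)\int_J|e_j|\psi\omega.
\]
Hence $\min_JQ(w_0)\le\alpha_0$. By \eqref{alpha0} we may take $\theta=Q^{-1}(\alpha_0)<1$.
\end{proof}

Translates of solutions lead to the following system on $(-\infty,L)$, where $L=0$ or $L=\infty$:
\begin{equation}\label{limit}
W_j-b_j^{-1}(W_j''-\beta W_j')=W_{j+1},\qquad W_p=W_0^\alpha,\qquad W_j'(0)=0\ \text{ if }L=0.
\end{equation}

\begin{lemma}\label{mono}
If a positive solution of \eqref{limit} tends to $0$ at $-\infty$, then $W_0$ is nondecreasing.
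\end{lemma}
\begin{proof}
For $\lambda<L$ put
\[
\Sigma_\lambda=\{(\xi,\eta):\xi\le\eta\le L,\ \xi+\eta\le2\lambda\},\quad Z_j=W_j(\xi)-W_j(\eta),\quad M_j=\sup_{\Sigma_\lambda}Z_j\ge0.
\]
Suppose $M_j>0$, $j<p$. Since $W_j(-\infty)=0$, it is attained, at a point with $\xi<\eta$. Moving in the direction $(-1,-1)$ gives $W_j'(\xi)\ge W_j'(\eta)$. Moving in the direction $(1,-1)$ gives $W_j'(\xi)+W_j'(\eta)\le0$. Here equality holds: if $\eta<L$ the opposite direction is admissible, and if $\eta=L$ then $W_j'(\xi)\ge W_j'(\eta)=0$. Hence $W_j''(\xi)\le W_j''(\eta)$, and \eqref{limit} gives $Z_{j+1}\ge Z_j$ at this point. Thus $M_0\le M_1\le\dots\le M_p$.

Fix $\xi_0<L$ with $\alpha W_0^{\alpha-1}\le\frac12$ on $(-\infty,\xi_0]$. If
\begin{equation}\label{cond}
Z_0\le0\quad\text{on }\Sigma_\lambda\cap\{\xi\ge\xi_0\},
\end{equation}
then $M_p\le\frac12M_0$, so all $M_j$ vanish. Condition \eqref{cond} is trivial for $\lambda\le\xi_0$. Let $\bar\lambda$ be the supremum of the $\lambda<L$ for which it holds, and suppose $\bar\lambda<L$. Then all $Z_j\le0$ on $\Sigma_{\bar\lambda}$, and $W_0'\ge0$ on $(-\infty,\bar\lambda]$.

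For $\lambda\le\bar\lambda$, the function $V(\eta)=W_0(\eta)-W_0(2\lambda-\eta)$ is nonnegative on $(\lambda,L)$, and
\[
V-b_0^{-1}(V''-\beta V')=-Z_1(2\lambda-\eta,\eta)+2\beta b_0^{-1}W_0'(2\lambda-\eta)\ge0.
\]
Moreover $V'(L)\ge0$ if $L=0$. If $V\equiv0$, then $W_0'$ vanishes on an interval. This is impossible, since $W_0$ is analytic and nonconstant. By the strong maximum principle and Hopf's lemma, $V>0$ for $\lambda<\eta\le L$ and $2W_0'(\lambda)=V'(\lambda)>0$.

So the difference quotient $Z_0/(\xi-\eta)$, extended continuously to the diagonal, is positive on the compact set $\Sigma_{\bar\lambda}\cap\{\xi\ge\xi_0\}$. Then \eqref{cond} holds slightly beyond $\bar\lambda$, a contradiction. Hence $\bar\lambda=L$.
\end{proof}

\begin{lemma}\label{decay}
Given $k$ and $\delta>0$, there is $\tau_*$ such that $w_0(\tau)\le\delta$ whenever $w\in\cS_k(T)$ and $\tau_*\le\tau\le T\le\infty$.
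\end{lemma}
\begin{proof}
We first note that a bounded nonnegative solution of \eqref{limit} satisfies
\begin{equation}\label{one}
0<W_0(0)=\sup W_0\le1\quad\Longrightarrow\quad W_0\equiv1.
\end{equation}
Indeed, the maximum principle gives $W_0(0)\le\sup W_1\le\dots\le W_0(0)^\alpha$. So $W_0(0)=1$ and $W_1\le1$, and $1-W_0$ is a nonnegative supersolution with a double zero.

Suppose that $w^i\in\cS_k(T_i)$, $\tau_i\to\infty$ and $w_0^i(\tau_i)>\delta$. Passing to a subsequence and decreasing $\delta$ by means of Lemma \ref{harnack}, we may assume that $\tau_i=T_i$ or $T_i-\tau_i\to\infty$. The translates $w^i(\tau_i+\cdot)$ subconverge to a bounded solution $W$ of \eqref{limit}, with $L=0$ or $L=\infty$ respectively. By Lemma \ref{harnack}, $W$ is positive and $W_j\le CW_0$.

We may assume that each of the $pk$ translated zeros of $e_0^i,\dots,e_{p-1}^i$ converges in $[-\infty,\infty]$. By Lemma \ref{long}, near each infinite end of $(-\infty,L)$ we have $W_0\le1$, and $\min W_0\le\theta$ on every interval of length $\ell$. It follows that $W_0\to0$ at such an end. Otherwise, translating along a sequence which realizes the upper limit, we would get a solution on $\R$ contradicting \eqref{one}.

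By Lemma \ref{mono}, $W_0$ is nondecreasing. If $L=\infty$, this contradicts $W_0(\infty)=0$. If $L=0$, then $W_0(0)\le1$ by the definition of $\cS_k(T_i)$, and \eqref{one} contradicts $W_0(-\infty)=0$.
\end{proof}

We now compactify the half line. Put $z=\tanh^2\tau$, $\chi=1/\cosh\tau$, $a=\frac{1-\beta}2$ and $d_j=m_j+\frac32-a>1$. For $g=\chi^{m_j}\Phi(z)$ and $f=\chi^{m_j+2}\Psi(z)$, the equation $g-b_j^{-1}\cD g=f$ becomes
\begin{equation}\label{hyp}
\big(z^a(1-z)^{d_j}\Phi'\big)'=z^{a-1}(1-z)^{d_j-1}F,\qquad4F=m_j(m_j+1)\Phi-b_j\Psi.
\end{equation}
Also
\begin{equation}\label{chi}
\cD\chi^r=r(r+\beta)\chi^r-r(r+1)\chi^{r+2},
\end{equation}
so $R_j\chi^{m_j+2}$ is a multiple of $\chi^{m_j}$ when $T=\infty$. Hence for $\Psi\in C[0,1]$ the function $\Phi=S_j\Psi:=\chi^{-m_j}R_j(\chi^{m_j+2}\Psi)$ is bounded. The flux $z^a(1-z)^{d_j}\Phi'$ vanishes at $z=0$ by the boundary condition. It vanishes at $z=1$ because $\Phi$ is bounded and $d_j>1$. Thus
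\[
\Phi'(z)=(1-z)^{-d_j}\int_0^1s^{a-1}(1-sz)^{d_j-1}F(sz)\,ds,
\]
and a similar formula holds at $z=1$. It follows that $S_j$ is a positive multiple of a Neumann resolvent on $[0,1]$, and that it maps $C^i[0,1]$ boundedly into $C^{i+1}[0,1]$ for every $i\ge0$.

\begin{lemma}\label{compact}
The map $w\mapsto\Phi=\chi^{-m}w_0$ is a bijection from $\cS$ onto the set $\mathcal P$ of positive solutions $\Phi\in C[0,1]$ of
\begin{equation}\label{fix}
\Phi=S_0\cdots S_{p-1}(\Phi^\alpha).
\end{equation}
We have $\mathcal P\subset C^\infty[0,1]$. The image $\mathcal P_k$ of $\cS_k$ is compact in $C[0,1]$ and relatively open in $\mathcal P$.
\end{lemma}
\begin{proof}
By \eqref{chi}, $R_j\chi^r\le C_r\chi^{\min(r,m_j)}$ for $0<r\ne m_j$. As supersolutions one takes a multiple of $\chi^r$ if $r<m_j$, and a multiple of $C\chi^{m_j}-\chi^r$ with large $C$ if $r>m_j$.

Let $w\in\cS$. Fix $r<m$ with $\alpha r>m_{p-1}$, which is possible since $\alpha m=m+2p$. For any $\epsilon>0$ we have $w_0^\alpha\le\epsilon w_0+C\chi^r$, with $C$ depending on $\epsilon$ and $w$. Hence $w_0\le\epsilon\cG w_0+C\chi^r$. For small $\epsilon$, iteration gives $w_0\le C\chi^r$. Applying $R_{p-1},\dots,R_0$ to $w_0^\alpha\le C\chi^{\alpha r}$, we get $w_j\le C\chi^{m_j}$. By Lemma \ref{harnack}, $w_0\ge w_0(0)e^{-m\tau}$.

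So the functions $\chi^{-m_j}w_j$ are bounded. By the formula for $\Phi'$ they extend continuously to $z=1$, and $\Phi\in\mathcal P$. Conversely, every element of $\mathcal P$ clearly comes from $\cS$. Smoothness follows from \eqref{fix} by bootstrapping.

Convergence in $\mathcal P$ implies convergence of $w_0$ in $C^1_{loc}[0,\infty)$ with uniform decay. So by Lemma \ref{zeros} the number $k$ is locally constant on $\mathcal P$. On $\cS_k$ the constants above are uniform, by Lemmas \ref{harnack} and \ref{decay}. Also $w_0(0)$ is bounded below there, since $w_0=1$ somewhere in a fixed bounded interval. Thus $\mathcal P_k$ is bounded in $C^1[0,1]$ and bounded away from $0$, and it is compact.
\end{proof}

{\bf The proof of Theorem \ref{thm4}}: If $w\in\cS$, then $\max w_0\le(\max w_0)^\alpha$, so $w_0-1$ has a zero. By Lemma \ref{zeros}, $w\in\cS_k$ for some $k\ge1$.

Fix $k\ge1$ and take $w^T\in\cS_k(T)$ from Lemma \ref{finiteT}. By Lemmas \ref{harnack} and \ref{decay}, along a sequence $T\to\infty$ these converge in $C^1_{loc}[0,\infty)$ to a solution $w$ which tends to $0$ at infinity. The condition at $0$ is preserved by \eqref{flux}. The zeros of $w_0^T-1$ stay in a bounded interval. So $w_0\not\equiv0$, and $w$ is positive by Lemma \ref{harnack}. By Lemma \ref{zeros}, $w_0-1$ has no degenerate zero. Hence it has exactly $k$ zeros, and $\cS_k\ne\emptyset$.

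Lemma \ref{zeros} on $[0,1]$ applies to the difference of two elements of $\mathcal P$. So $\Phi(0)=w_0(0)$ determines $\Phi$. It also shows that a nonzero solution $\phi$ of the linearization of \eqref{fix} has $\phi(0)\ne0$. Thus the kernel of the linearization has dimension at most one.

The map $\Phi\mapsto\Phi-S_0\cdots S_{p-1}(\Phi^\alpha)$ is analytic on the positive functions in $C[0,1]$, and Fredholm of index $0$. Let $\Phi_*\in\mathcal P_k$. If the kernel at $\Phi_*$ is trivial, then $\Phi_*$ is isolated. Otherwise the Lyapunov--Schmidt reduction identifies the nearby solutions with the zeros of one analytic function of the variable $\Phi(0)$. So either $\Phi_*$ is isolated, or it lies on an arc in $\mathcal P_k$ along which $\Phi(0)$ covers a neighborhood of $\Phi_*(0)$. The nonisolated points of $\mathcal P_k$ therefore form a compact set on which $\Phi(0)$ has no maximum. This set is empty, and $\mathcal P_k$ is finite. \qed

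\section{Nonexistence and classification of solutions}

We return to \eqref{genA}. In the next three lemmas, $p>0$ is real, $K=y_1^\gamma$ with $\gamma\ge0$, and $0\le u\not\equiv0$ is a continuous solution of \eqref{IE}. Then $2p<N$, since otherwise $G\equiv\infty$, and $u>0$. Put
\[
\nu=4(p+\gamma)-2m(\alpha-1),\qquad u_\lambda(X)=(\lambda/|X|)^{2m}u(X^\lambda).
\]
For $\gamma=0$ we have $\nu=N+2p-(N-2p)\alpha$.

\begin{lemma}\label{spheres}
Let $\nu\ge0$. Then one of the following holds.
\begin{itemize}
\item[(i)] $\nu=0$, and $u_\lambda\equiv u$ for some $\lambda>0$.
\item[(ii)] $u_\lambda\ge u$ in $B_\lambda\setminus\{0\}$ for all $\lambda>0$, and $u(X)\ge c|X|^{-m}$ for $|X|>1$.
\end{itemize}
\end{lemma}
\begin{proof}
Split the integral in $u=\int GKu^\alpha d\mu$ at $|Y|=\lambda$. Using $d\mu(Y^\lambda)=(\lambda/|Y|)^{2N}d\mu(Y)$ and the symmetry of $G^\lambda$, we get
\begin{equation}\label{diff}
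u_\lambda(X)-u(X)=\int_{B_\lambda}(G-G^\lambda)(X,Y)\,K\Big[\Big(\frac\lambda{|Y|}\Big)^\nu u_\lambda^\alpha-u^\alpha\Big]d\mu(Y).
\end{equation}
Let $E_\lambda=\{X\in B_\lambda\setminus\{0\}:u>u_\lambda\}$ and $M=\sup_{B_\lambda\setminus\{0\}}(u-u_\lambda)_+<\infty$. For bounded $\lambda$, \eqref{diff} and Lemma \ref{kernel}(ii) give
\[
M\le CM\sup_{X\in B_\lambda}\int_{E_\lambda}G(X,Y)\,d\mu(Y).
\]
By Lemma \ref{kernel}(iii), $E_\lambda$ is empty whenever $\mu(E_\lambda)$ is small enough. In particular it is empty for small $\lambda$.

Let $\bar\lambda=\sup\{\lambda':E_\lambda=\emptyset\text{ for all }\lambda\le\lambda'\}$, and suppose $\bar\lambda<\infty$. At $\bar\lambda$ the bracket in \eqref{diff} is nonnegative. If it vanishes identically, we have (i). Otherwise $u_{\bar\lambda}>u$ in $B_{\bar\lambda}\setminus\{0\}$. Then $\mu(E_\lambda)\to0$ as $\lambda\to\bar\lambda$, which contradicts the definition of $\bar\lambda$.

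If $\bar\lambda=\infty$, take $\lambda^2=|X|>1$. Then $|X|^mu(X)=u_\lambda(X/|X|)\ge u(X/|X|)$, and we have (ii).
\end{proof}

\begin{lemma}\label{sub}
We have $\nu\le0$.
\end{lemma}
\begin{proof}
Let $h(r)=\min_{r\le|X|\le2r}u$. By \eqref{IE} and Lemma \ref{kernel}(i), $h(r)\ge cr^{2(p+\gamma)}h(r)^\alpha$. So $h(r)\le Cr^{-2(p+\gamma)/(\alpha-1)}$. If $\nu>0$, this contradicts the bound $h(r)\ge cr^{-m}$ of Lemma \ref{spheres}.
\end{proof}

\begin{lemma}\label{crit}
Let $n\ge1$, $\gamma=0$ and $\nu=0$. After a translation in $x$ and a scaling $u\mapsto\lambda^mu(\lambda X)$, the function $\sigma^mu$ depends only on $t/\sigma$. In particular $u(x,0)=c(1+|x|^2)^{-m}$.
\end{lemma}
\begin{proof}
Lemma \ref{spheres} applies with any center $(x_0,0)$. Suppose (ii) holds for all centers. Letting the spheres tend to hyperplanes $\{x\cdot e=c\}$ from either side, we see that $u$ is symmetric about all these hyperplanes. So $u$ does not depend on $x$. If $l=0$, the integral in \eqref{IE} then diverges. If $l\ge1$, then $u$ solves \eqref{IE} on $[0,\infty)^l$. There $N$ is smaller and so $\nu>0$, contradicting Lemma \ref{sub}.

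Hence (i) holds for some center, and $B=\lim_{|X|\to\infty}|X|^{2m}u$ is finite and positive. This excludes (ii) for every center. Put $g(x)=(B/u(x,0))^{1/m}$. Letting $|X|\to\infty$ in (i), we see that the sphere with center $(x,0)$ has radius $g(x)^{1/2}$. Therefore
\[
g(x+h)=\frac{|h|^2}{g(x)}\,g\Big(x+\frac{g(x)h}{|h|^2}\Big),\qquad h\ne0.
\]
Since $g\to\infty$ at infinity, we may normalize $\min g=g(0)=1$. The identity at $x=0$ gives $g(h)\ge|h|^2$. Inserting this on the right side, we get $g(x+h)\ge g(x)+2x\cdot h$. Exchanging $x$ and $x+h$ shows that $\nabla g=2x$. Thus $g=1+|x|^2$.

The inversion with center $(x_0,0)$ and radius $\lambda=(1+|x_0|^2)^{1/2}$ multiplies $\sigma$ by $\lambda^2/|X-(x_0,0)|^2$. So it preserves $\sigma^mu$. Use the stereographic coordinates $(\zeta,t/\sigma)$ on the unit sphere, where $\zeta=(x,1-\sigma)/\sigma\in\R^{n+1}$. In these coordinates $\sigma^mu$ is continuous, also at the point corresponding to infinity. The inversion becomes the reflection of $\zeta$ in the hyperplane orthogonal to $(x_0,1)$. These reflections generate a dense subgroup of $O(n+1)$, which proves the lemma.
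\end{proof}

{\bf The proof of Theorem \ref{thm3}}: The first assertion is Lemma \ref{sub}. Let $\nu=0$ and all $a_i\ge\frac12$. By Lemma \ref{lift}, $u\circ\Pi$ solves the lifted integral equation, which has the same $N$. By Lemma \ref{crit}, its restriction to $y=0$ is
\[
u\big(x,(\xi_i^2/4)_{i\le l}\big)=c_0\Big(\frac\lambda{\lambda^2+|x-x_0|^2+|\xi-\xi_0|^2}\Big)^m.
\]
The left side is even in $\xi$, so $\xi_0=0$. This is \eqref{bubble}, and $c_0$ is fixed by the equation.

Now let $p\in\mathbb Z^+$ and, say, $a_1<\frac12$. Take $\beta=1-2a_1$, $w\in\cS$ and the corresponding $\Phi\in\mathcal P$. With $c_1^{\alpha-1}=\prod_jb_j$, put
\begin{equation}\label{U}
U=c_1\rho^{-m}w_0(\tau)=c_1\sigma^{-m}\Phi(4y_1/\sigma^2).
\end{equation}
By Lemma \ref{compact}, $U$ is positive and smooth on $\Omega$. By \eqref{ident}, $(-A)^pU=U^\alpha$ where $0<t_1<\sigma$, and hence everywhere. Since $U(x,0)$ is a multiple of $(1+|x|^2)^{-m}$, different $\Phi$ give solutions which are not related by translation and scaling. By Theorem \ref{thm4} there are infinitely many of them. \qed

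\medskip
{\bf The proof of Theorem \ref{thm1}}: Let $a>0$. By \eqref{green}, $u$ satisfies \eqref{weak} with $K=1$. So (1) and (2) follow from Theorems \ref{thm2} and \ref{thm3}.

Next we prove (1) for $a=0$. Write $A_a$ for the operator with parameter $a$. For $f\in C^2(\overline{\R^{n+1}_+})$ we have $(A_0f)(x,0)=\Delta_xf(x,0)$. So $u(\cdot,0)$ solves $(-\Delta)^pu=u^\alpha$ in $\R^n$, and it vanishes by Theorems \ref{thm2} and \ref{thm3} with $l=0$. Hence $A_0^ju=0$ on $y=0$ for all $j<p$. For $f\in C^2$ vanishing on $y=0$ and $\varphi\in C_c^\infty(\overline{\R^{n+1}_+})$,
\[
\int(A_0f)\varphi\,dxdy=\int fA_2\varphi\,dxdy.
\]
Thus the continuous function $u/y$ satisfies \eqref{weak} for the operator $A_2$, with $K=y^{\alpha-1}$. By Theorem \ref{thm2} it solves \eqref{IE}. For this equation
\[
\nu=4(p+\alpha-1)-(n+4-2p)(\alpha-1)=n+2p-(n-2p)\alpha>0.
\]
So $u\equiv0$ by Lemma \ref{sub}.

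It remains to prove (3). We have seen that \eqref{U} is a solution for every $\Phi\in\mathcal P$. Conversely, let $u\not\equiv0$ be a solution. By Theorem \ref{thm2} and Lemma \ref{crit}, after translation and scaling $u=c_1\sigma^{-m}\Phi(4y/\sigma^2)$ with $0<\Phi\in C[0,1]$.

We claim that $\Phi\in C^{2p}[0,1]$. On the line $x=0$ we have $4y/\sigma^2=1-\zeta^2$, where $\zeta=\frac{1-4y}{1+4y}$. This gives the claim on $[0,1)$. By interior elliptic regularity, $\Phi(1-\zeta^2)$ is a smooth even function of $\zeta$ near $0$. So it is a smooth function of $\zeta^2$, which gives the claim at $1$.

Put $\Phi_0=\Phi$, and define $\Phi_{j+1}$ by requiring that the pair $(\Phi_j,\Phi_{j+1})$ solves \eqref{hyp}. This applies to $\Phi_j$ a second order operator with polynomial coefficients. Hence $\Phi_j\in C^2[0,1]$ for $j<p$, and $\Phi_j=S_j\Phi_{j+1}$. By \eqref{ident}, $\Phi_p=\Phi^\alpha$. So $\Phi\in\mathcal P$.

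Since $w_0=(1-z)^{m/2}\Phi$, the properties of the sets $\mathcal P_k$ follow from Theorem \ref{thm4} and Lemmas \ref{zeros} and \ref{compact}. Finally, the boundary values of the general solution are
\[
2^mc_1\Phi(0)\Big(\frac\lambda{\lambda^2+|x-x_0|^2}\Big)^m.
\]
They determine $\lambda$, $x_0$ and $\Phi(0)$, and hence $\Phi$. \qed

\section{Appendix}

Here we prove \eqref{ident}. Write $t=t_1$ and $\Box=\partial_\sigma^2-\partial_t^2+\frac\beta t\partial_t$. In the coordinates $X$, the principal part of $A$ is the Laplacian, and
\[
|\nabla\sigma|^2=2\sigma-1,\qquad\nabla\sigma\cdot\nabla t=t,\qquad A\sigma=N,\qquad At=-\beta/t.
\]
So for a function $g(\sigma,t)$ the chain rule gives
\[
-Ag=\Box g-(2\sigma\partial_\sigma+2t\partial_t+N)\partial_\sigma g.
\]
If $g$ is homogeneous of degree $-m-r$, this reads $-Ag=\Box g+2(r+1-p)\partial_\sigma g$.

Let $f=\rho^{-m}w(\tau)$, which is homogeneous of degree $-m$. The operators $\Box$ and $\partial_\sigma$ commute, and they lower the degree by $2$ and $1$. Hence
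\[
(-A)^qf=\sum_{i=0}^qC_{q,i}\,\Box^{q-i}\partial_\sigma^if,\qquad C_{q,0}=1,\qquad C_{q+1,i}=C_{q,i}+2(2q-i+2-p)C_{q,i-1}.
\]
By Pascal's rule and the identity $i\binom qi=(q-i+1)\binom q{i-1}$, the solution of this recursion is
\[
C_{q,i}=2^i\binom qi(q-p)(q-p-1)\cdots(q-p-i+1).
\]
In particular $C_{p,i}=0$ for $i\ge1$, so $(-A)^pf=\Box^pf$.

In the coordinates $(\rho,\tau)$ we have $\Box=\partial_\rho^2+\frac{1-\beta}\rho\partial_\rho-\rho^{-2}\cD$. Therefore
\[
\Box\big(\rho^{-m_j}g(\tau)\big)=\rho^{-m_j-2}(b_j-\cD)g,
\]
and \eqref{ident} follows. Computing the left side for $\rho^{-m_j}g=\sigma^{-m_j}\Phi(t^2/\sigma^2)$ in the variables $(\sigma,t)$ gives \eqref{hyp}.

\begin{thebibliography}{99}

\bibitem{BMW} P. Bizo\'n, D. Maison, A. Wasserman, \emph{Self-similar solutions of semilinear wave equations with a focusing nonlinearity}, Nonlinearity 20 (2007), 2061--2074.

\bibitem{CGS} L. Caffarelli, B. Gidas, J. Spruck, \emph{Asymptotic symmetry and local behavior of semilinear elliptic equations with critical Sobolev growth}, Comm. Pure Appl. Math. 42 (1989), 271--297.

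\bibitem{CDM} G. Caristi, L. D'Ambrosio, E. Mitidieri, \emph{Representation formulae for solutions to some classes of higher order systems and related Liouville theorems}, Milan J. Math. 76 (2008), 27--67.

\bibitem{CLO} W. Chen, C. Li, B. Ou, \emph{Classification of solutions for an integral equation}, Comm. Pure Appl. Math. 59 (2006), 330--343.

\bibitem{DD} W. Dai, T. Duyckaerts, \emph{Self-similar solutions of energy-supercritical focusing wave equations in all dimensions}, arXiv:2004.08802.

\bibitem{DQ} W. Dai, G. Qin, \emph{Liouville type theorems for fractional and higher order H\'enon--Hardy type equations via the method of scaling spheres}, arXiv:1810.02752.

\bibitem{DSWZ} J. Dou, L. Sun, L. Wang, M. Zhu, \emph{Divergent operator with degeneracy and related sharp inequalities}, arXiv:1910.13924.

\bibitem{GK} F. R. Gantmacher, M. G. Krein, \emph{Oscillation Matrices and Kernels and Small Vibrations of Mechanical Systems}, AMS Chelsea, 2002.

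\bibitem{GNN} B. Gidas, W.-M. Ni, L. Nirenberg, \emph{Symmetry and related properties via the maximum principle}, Comm. Math. Phys. 68 (1979), 209--243.

\bibitem{GS} B. Gidas, J. Spruck, \emph{Global and local behavior of positive solutions of nonlinear elliptic equations}, Comm. Pure Appl. Math. 34 (1981), 525--598.

\bibitem{H} G. Huang, \emph{A Liouville theorem of degenerate elliptic equation and its application}, arXiv:1211.2520.

\bibitem{HL} G. Huang, C. Li, \emph{A Liouville theorem for high order degenerate elliptic equations}, J. Differential Equations 258 (2015), 1229--1251.

\bibitem{LL} Y. Lei, C. Li, \emph{Sharp criteria of Liouville type for some nonlinear systems}, Discrete Contin. Dyn. Syst. 36 (2016), 3277--3315; arXiv:1301.6235.

\bibitem{LiYY} Y. Y. Li, \emph{Remark on some conformally invariant integral equations: the method of moving spheres}, J. Eur. Math. Soc. 6 (2004), 153--180.

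\bibitem{LZ} Y. Y. Li, M. Zhu, \emph{Uniqueness theorems through the method of moving spheres}, Duke Math. J. 80 (1995), 383--417.

\bibitem{Lin} C.-S. Lin, \emph{A classification of solutions of a conformally invariant fourth order equation in $\R^n$}, Comment. Math. Helv. 73 (1998), 206--231.

\bibitem{MP} E. Mitidieri, S. I. Pohozaev, \emph{A priori estimates and blow-up of solutions to nonlinear partial differential equations and inequalities}, Proc. Steklov Inst. Math. 234 (2001).

\bibitem{PQ} P. Pol\'a\v cik, P. Quittner, \emph{On the multiplicity of self-similar solutions of the semilinear heat equation}, arXiv:1906.11159.

\bibitem{R} P. H. Rabinowitz, \emph{Some global results for nonlinear eigenvalue problems}, J. Funct. Anal. 7 (1971), 487--513.

\bibitem{RY} D. Revuz, M. Yor, \emph{Continuous Martingales and Brownian Motion}, 3rd ed., Springer, 1999.

\bibitem{WX} J. Wei, X. Xu, \emph{Classification of solutions of higher order conformally invariant equations}, Math. Ann. 313 (1999), 207--228.

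\end{thebibliography}
\end{document}
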